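\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\eR}{\mathbb R}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Moments of Banach-valued chaoses based on variables with log-concave tails: the dependence on the order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the constants in two-sided moment estimates for decoupled chaoses depend on the order $d$. The coefficients lie in an arbitrary Banach space, and the variables are independent and symmetric with logarithmically concave tails. We show that the $p$th moment is between $C^{-d}$ and $(Cd)^{9d/2}$ times the largest partition norm. For Gaussian variables we obtain the upper constant $C^d(d/\ln(ed))^{d/2}$. The Gaussian constant is optimal up to the value of $C$. In fact, for each distribution in the class, no monotone function of the partition norms describes the moments with a smaller loss.

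\medskip\noindent
\textbf{\textit{Keywords:}} Random chaoses; Moment estimates; Logarithmically concave tails; Optimal constants\\
\textbf{\textit{AMS MSC 2010:}} 60E15
\end{abstract}

\section{Introduction}

A decoupled chaos of order $d$ is a random vector
\[S_A=\sum_{i_1,\ldots,i_d\le n}a_{i_1,\ldots,i_d}X^1_{i_1}\cdots X^d_{i_d},\]
where the $X^j_i$ are independent real random variables and the array $A$ has entries in a real Banach space $(F,\|\cdot\|)$. Put $\|S_A\|_p=(\Ex\|S_A\|^p)^{1/p}$. The basic problem is to find a tractable quantity $f=f(A,p)$ such that
\begin{equation}\label{prob}
\frac{f}{C_1(d)}\le\|S_A\|_p\le C_2(d)f .
\end{equation}
We consider symmetric variables with logarithmically concave tails (LCT), which means that $t\mapsto-\ln\Pro(|X^j_i|\ge t)$ is convex. Examples are Gaussian, exponential and Rademacher variables, and Weibull variables with shape parameter at least one. For this class a suitable $f$ has recently been found in every order and every Banach space. We ask how large the loss $C_1(d)C_2(d)$ must be.

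We first recall what is known for real coefficients. The cases $d=1$ and $d=2$ are due to Gluskin and Kwapie\'n \cite{GK} and Lata{\l}a \cite{L99}. Lata{\l}a \cite{L06} described Gaussian chaoses of any order by norms indexed by the partitions of $\{1,\ldots,d\}$; other proofs are in \cite{Leh,AA}. Adamczak and Lata{\l}a \cite{AL} defined such norms for LCT variables. They proved the lower bound in general, and the upper bound for $d\le3$ and for exponential variables. Meller \cite{M26} proved the upper bound for every $d$.

For vector coefficients the case $d=1$ is in \cite{L96}. Gaussian formulas in arbitrary Banach spaces were conjectured in \cite{ALM1,ALM2}, and order two was settled in \cite{BMM}. Meller \cite{M22} gave a lower bound for LCT chaoses of order two, and reversed it for Weibull variables when $F=L_q$. The strongest result is due to Zhao \cite{Z}. He compares $S_A$ with a family of real chaoses, at a cost $C^d$. Together with \cite{L06,M26} this gives \eqref{prob} for all $d$ and $F$, and so proves the conjectures of \cite{ALM2,M22}.

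In these partition formulas the constants are unspecified functions of $d$. We know of no earlier determination of their growth, even for real Gaussian chaoses. Let $f$ be the largest partition norm and let
\[K_d=\Big(\frac d{\ln(ed)}\Big)^{d/2}.\]
We prove \eqref{prob} with $C_1(d)=C^d$ and $C_2(d)=(Cd)^{9d/2}$ for all LCT variables, and with $C_2(d)=C^dK_d$ for Gaussian variables. We also show that a loss of $C^{-d}K_d$ cannot be avoided for any LCT distribution. Thus the logarithm of the best constant is always of order $d\ln d$, and in the Gaussian case the constant itself is found up to a factor $C^d$. For other distributions we do not determine the exact exponent. For fixed $d$ our estimates add nothing to \cite{Z}.

Section \ref{s2} contains the statements and the lower bound. Section \ref{s3} reduces the upper bounds to real coefficients by means of Zhao's comparison. The main new argument is in Section \ref{s4}. There we integrate by parts against a power of the chaos, a familiar device in Gaussian analysis (cf.\ \cite{NP}), after grouping the indices in an extremal way. Section \ref{s5} is a quantitative version of the Gaussian smoothing argument of \cite{M26}, which builds on \cite{AA}. Section \ref{s6} constructs the examples, and Section \ref{s7} completes the proofs. Auxiliary results are gathered in the appendix, which is followed by a glossary.

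\section{Notation and main results}\label{s2}

The letter $C$ denotes a numerical constant that may change from line to line and never depends on $d$. We write $[n]=\{1,\ldots,n\}$, $\ii=(i_1,\ldots,i_d)$ and $\ii_B=(i_j)_{j\in B}$. The Euclidean norm of a real array $x$ is $|x|$. For a real array $u$ indexed by $\ii_I$ we put $\la A,u\ra=\sum_{\ii_I}a_\ii u_{\ii_I}$, which is an array in the remaining indices. Let $X^j=(X^j_i)_{i\le n}$ and $X^I=\bigotimes_{j\in I}X^j$, so that $S_A=\la A,X^{[d]}\ra$.

Unless they are standard Gaussian, the $X^j_i$ are independent symmetric LCT variables for which $N^j_i(t)=-\ln\Pro(|X^j_i|\ge t)$ satisfies
\begin{equation}\label{norm}
\inf\{t\ge0:N^j_i(t)\ge1\}=1.
\end{equation}
By convexity,
\begin{equation}\label{basic}
N^j_i(1)\le1,\qquad N^j_i(t)\ge t\ \text{ for }t>1,\qquad \Ex|X^j_i|\ge1/e,\qquad 1/e\le\Ex(X^j_i)^2\le3 .
\end{equation}
Set $\hat N^j_i(t)=t^2$ for $|t|\le1$ and $\hat N^j_i(t)=N^j_i(|t|)$ for $|t|>1$. For $b\in\eR^n$ let
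\[\|b\|_{j,p}=\sup\Big\{\sum_ib_ix_i:\ \sum_i\hat N^j_i(x_i)\le p\Big\}.\]

A \emph{rooted block} is a pair $(B,s)$ with $s\in B\subset[d]$. If $x$ is a real array indexed by $\ii_B$, we write $r_i(x)$ for the Euclidean norm of its slice $\{i_s=i\}$. Define
\[T_p(B,s)=\Big\{x:\ \sum_i\hat N^s_i(r_i(x))\le p\Big\}.\]
Duality in each slice gives
\begin{equation}\label{dual}
\sup_{x\in T_p(B,s)}\la b,x\ra=\|(r_i(b))_i\|_{s,p}.
\end{equation}
A \emph{scheme} $\pi$ is a family, possibly empty, of disjoint rooted blocks $(B,s_B)$. Let $J(\pi)$ be the set of elements of $[d]$ that lie in no block. We call $\pi$ \emph{complete} if $J(\pi)=\emptyset$. The partition norms and their maximum are
\[\|A\|_{\pi,p}=\sup_{x^B\in T_p(B,s_B)}\Ex\Big\|\Big\la A,\bigotimes_{B\in\pi}x^B\otimes X^{J(\pi)}\Big\ra\Big\|,\qquad M_p(A)=\max_\pi\|A\|_{\pi,p}.\]
For $d=2$ there are six schemes, and they give the six terms of \cite[Proposition 2.1]{M22}. For real $A$ let $M_p^*(A)$ be the maximum over complete schemes, whose norms are the summands used in \cite{AL,M26}. Since $T_p(B,s)$ contains the Euclidean unit ball, \eqref{basic} yields $M_p(A)\le3^{d/2}M^*_p(A)$ for real $A$.

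For standard Gaussian variables roots are not needed. If $P$ is a family of disjoint nonempty subsets of $[d]$, define $\|A\|_P$ as above, with the supremum taken over $|x^B|\le1$. Put
\[G_p(A)=\max_Pp^{|P|/2}\|A\|_P .\]

We begin with the lower bound. The argument is the usual one (cf.\ \cite{AL,ALM2}), with the constants recorded.

\begin{proposition}\label{lower}
For every Banach space $F$ and all $d,p\ge1$ we have $\|S_A\|_p\ge C^{-d}M_p(A)$. For standard Gaussian variables $\|S_A\|_p\ge C^{-d}G_p(A)$.
\end{proposition}
\begin{proof}
We first show that for an $F$-valued array $b$ indexed by $\ii_B$,
\begin{equation}\label{block}
\|\la b,x\ra\|\le C^{|B|}\|\la b,X^B\ra\|_p\qquad\text{for all }x\in T_p(B,s).
\end{equation}
After applying a norming functional we may assume that $b$ is real. Write $\la b,X^B\ra=\sum_iX^s_iS_i$, where the $S_i$ are chaoses in the other families. For vectors $v_i$ in a Hilbert space, Jensen's inequality, \eqref{basic} and the Khintchine--Kahane inequality give $\Ex|\sum_iv_iX^j_i|\ge C^{-1}(\sum_i|v_i|^2)^{1/2}$. Using this once for each $j\in B\setminus\{s\}$ we get $\Ex|S_i|\ge C^{1-|B|}r_i(b)$. By symmetry, Jensen's inequality and Theorem \ref{gk},
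\[\Big\|\sum_iX^s_iS_i\Big\|_p=\Big\|\sum_iX^s_i|S_i|\Big\|_p\ge\Big\|\sum_iX^s_i\,\Ex|S_i|\Big\|_p\ge C^{-|B|}\|(r_i(b))_i\|_{s,p}.\]
Now \eqref{block} follows from \eqref{dual}.

Given a scheme and admissible $x^B$, apply \eqref{block} conditionally to one block after another, and then bound the remaining $L_p$ norm from below by the mean. In the Gaussian case the same proof gives \eqref{block} for $|x|\le\sqrt p$, because $\|\la b,X^s\ra\|_p\ge\sqrt p\,|b|/C$.
\end{proof}

Our first upper bound covers the whole LCT class.

\begin{theorem}\label{main}
For every Banach space $F$ and all $d,p\ge1$,
\[C^{-d}M_p(A)\le\|S_A\|_p\le C^d(d!)^{9/2}M_p(A).\]
If all the functions $t\mapsto N^j_i(\sqrt t)$ are convex, then $9/2$ may be replaced by $3/2$.
\end{theorem}

The second assertion applies to Rademacher variables and to Weibull variables with shape parameter at least two. For Gaussian variables we obtain the right constant.

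\begin{theorem}\label{gauss}
Let the $X^j_i$ be standard Gaussian. For every Banach space $F$ and all $d,p\ge1$,
\begin{equation}\label{gmax}
C^{-d}G_p(A)\le\|S_A\|_p\le C^dK_d\,G_p(A).
\end{equation}
Moreover,
\begin{equation}\label{gsum}
\|S_A\|_p\le C^d\sum_Pp^{|P|/2}\|A\|_P .
\end{equation}
\end{theorem}

The factor $K_d$ is needed already on the real line, whatever the distribution.

\begin{theorem}\label{opt}
Let the $X^j_i$ be independent copies of one symmetric LCT variable satisfying \eqref{norm}. For every $d$ there are $n$, $p$ and real arrays $A,A'$ such that
\[\|A\|_{\pi,p}\le1\le\|A'\|_{\pi,p}\quad\text{for every complete scheme }\pi,\]
while
\[\|S_A\|_p\ge C^{-d}K_d,\qquad\|S_{A'}\|_p\le C^d.\]
The same holds for standard Gaussian variables and the quantities $p^{|P|/2}\|\cdot\|_P$, where $P$ runs over the partitions of $[d]$.
\end{theorem}

\begin{remark}
Suppose that \eqref{prob} holds for real arrays with some $f$ which, for each $d$ and $p$, is a nondecreasing function of the norms of complete schemes. Then $f(A,p)\le f(A',p)$, so $C_1(d)C_2(d)\ge C^{-d}K_d$. In particular \eqref{gmax} is optimal up to the value of $C$. Passing to a sum, as in \eqref{gsum}, only moves the loss to the lower bound. We do not know whether $K_d$ is also the right constant in Theorem \ref{main}.
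\end{remark}

\begin{remark}
By Markov's inequality, $\|S_A\|$ exceeds $e$ times any of the upper bounds above with probability at most $e^{-p}$. Conversely, iterating \cite[Fact A.4]{M22} gives $\|S_A\|_{2p}\le C^d\|S_A\|_p$. The Paley--Zygmund inequality then yields $\Pro(\|S_A\|\ge C^{-d}M_p(A))\ge e^{-Cdp}$.
\end{remark}

\section{Reduction to real coefficients}\label{s3}

For $I\subset[d]$ let $\mathcal C_I$ be the set of real arrays $z$ indexed by $\ii_I$ such that
\begin{equation}\label{CI}
|\la z,u\ra|\le\Ex\big\|\la A,u\otimes X^{[d]\setminus I}\ra\big\|\qquad\text{for all }u.
\end{equation}
In particular $\mathcal C_\emptyset$ consists of the numbers $z$ with $|z|\le\Ex\|S_A\|$.

\begin{lemma}\label{red}
It suffices to prove the upper bounds in Theorems \ref{main} and \ref{gauss} for real arrays, using only complete schemes in the first theorem and only partitions of $[d]$ in the second.
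\end{lemma}
\begin{proof}
By Theorem \ref{zhao}, $\|S_A\|_p\le C^d\max_I\sup_{z\in\mathcal C_I}\|\la z,X^I\ra\|_p$. The term $I=\emptyset$ is the norm of the empty scheme. For $I\ne\emptyset$ apply the real estimate to $z$, which has order $|I|\le d$. If the blocks of $\pi$ cover exactly $I$, then $\|z\|_{\pi,p}\le\|A\|_{\pi,p}$ by \eqref{CI}. In the same way $\|z\|_P\le\|A\|_P$ for a partition $P$ of $I$. Finally, $d!$ and $K_d$ are nondecreasing in $d$.
\end{proof}

\section{Moments of a real Gaussian chaos}\label{s4}

In this section $A\neq0$ is real, the variables are standard Gaussian, and $P,Q$ denote partitions. The vectors $X^j$ may have different dimensions. Write $S=S_A$ and, for nonempty $B\subset[d]$,
\[\nabla_BS=\la A,X^{[d]\setminus B}\ra,\qquad\theta_B=\frac{\sqrt p\,\big\||\nabla_BS|\big\|_p}{\|S\|_p}.\]
The entries of $\nabla_BS$ are the mixed derivatives of $S$ taken once in each family $j\in B$.

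\begin{lemma}\label{ibp}
If $p$ is a positive even integer, then
\[\|S\|_p\le\sum_Pp^{|P|/2}\|A\|_P\prod_{B\in P}\theta_B .\]
\end{lemma}
\begin{proof}
Let $\partial^j_i$ be the derivative in $X^j_i$, and let $(x)_k=x(x-1)\cdots(x-k+1)$. The variables in each monomial of $S$ are independent, so Gaussian integration by parts and the chain rule give
\begin{align*}
\Ex S^p&=\sum_\ii a_\ii\,\Ex\big[X^1_{i_1}\cdots X^d_{i_d}S^{p-1}\big]=\sum_\ii a_\ii\,\Ex\,\partial^1_{i_1}\cdots\partial^d_{i_d}\big(S^{p-1}\big)\\
&=\sum_{P:\,|P|\le p-1}(p-1)_{|P|}\,\Ex\Big[S^{p-1-|P|}\Big\la A,\bigotimes_{B\in P}\nabla_BS\Big\ra\Big].
\end{align*}
The inner product is at most $\|A\|_P\prod_{B\in P}|\nabla_BS|$ in absolute value. By H\"older's inequality the term indexed by $P$ is therefore at most
\[p^{|P|}\|A\|_P\|S\|_p^{p-1-|P|}\prod_{B\in P}\big\||\nabla_BS|\big\|_p=\|S\|_p^{p-1}\,p^{|P|/2}\|A\|_P\prod_{B\in P}\theta_B .\]
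It remains to divide by $\|S\|_p^{p-1}$.
\end{proof}

Applying \eqref{block} conditionally shows that $\theta_B\le C^{|B|}$. This already proves \eqref{gsum} for real arrays and even $p$, but it costs the full number of partitions in \eqref{gmax}. To do better, we first group the indices so that $\theta_B$ decays geometrically in $|B|$.

\begin{proposition}\label{greal}
If $p$ is a positive even integer, then $\|S\|_p\le(2e^5)^dK_d\max_Pp^{|P|/2}\|A\|_P$.
\end{proposition}
\begin{proof}
Denote the maximum by $G$ and put $\Lambda=(d/\ln(ed))^{1/2}$. For a partition $Q$ of $[d]$ let
\[S_Q=\Big\la A,\bigotimes_{B\in Q}\Gamma^B\Big\ra,\]
where the $\Gamma^B$ are independent arrays, indexed by $\ii_B$, with independent standard Gaussian entries. This is a Gaussian chaos of order $|Q|$. Its partition norms are the numbers $\|A\|_P$ with $P$ coarser than or equal to $Q$.

Choose $Q$ to maximize $\Lambda^{-|Q|}\|S_Q\|_p$, and let $m=|Q|$. Comparison with the partition into singletons gives
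\begin{equation}\label{g1}
\|S\|_p\le\Lambda^{d-m}\|S_Q\|_p .
\end{equation}
Let $\mathcal B$ be a nonempty set of blocks of $Q$, and let $Q'$ be obtained by joining them into one block. Then $|Q'|=m-|\mathcal B|+1$, so by maximality
\[\|S_{Q'}\|_p\le\Lambda^{1-|\mathcal B|}\|S_Q\|_p.\]
On the other hand $\|S_{Q'}\|_p=\|g\|_p\big\||\nabla_{\mathcal B}S_Q|\big\|_p$ for a standard Gaussian $g$, and $\|g\|_p\ge\sqrt p/3$ because $\Ex g^p\ge(p/2)!$. Hence the ratios $\theta$ of the chaos $S_Q$ satisfy $\theta_{\mathcal B}\le3\Lambda^{1-|\mathcal B|}$. Lemma \ref{ibp}, applied to $S_Q$, gives
\begin{equation}\label{g2}
\|S_Q\|_p\le G\Lambda^{-m}\tau_m(3\Lambda),\qquad\text{where }\tau_m(x)=\sum_{P\text{ partition of }[m]}x^{|P|}.
\end{equation}

The exponential formula reads $\sum_m\tau_m(x)z^m/m!=\exp(x(e^z-1))$. Take $z=\frac12\ln(ed)$. Then $3\Lambda e^z\le3\sqrt e\,d\le5d$ and $m!z^{-m}\le(d/z)^m=(2\Lambda^2)^m$. Therefore $\tau_m(3\Lambda)\le e^{5d}(2\Lambda^2)^m$. Together with \eqref{g1} and \eqref{g2} this gives $\|S\|_p\le(2e^5)^d\Lambda^dG$.
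\end{proof}

\section{Moments of suprema of a certain multilinear process}\label{s5}

In this section the arrays are real and we assume that
\begin{equation}\label{light}
t\mapsto N^j_i(\sqrt t)\ \text{ is convex for all }i,j.
\end{equation}

\begin{lemma}\label{prop}
Under \eqref{light} the following hold.
\begin{enumerate}
\item[(a)] If $x\in T_p(B,s)$, then $|x|^2\le p$.
\item[(b)] If $q\ge p$, then $\|b\|_{j,q}\le\sqrt{q/p}\,\|b\|_{j,p}$.
\item[(c)] For a square integrable random vector $h$ in $\eR^n$, $(\Ex\|h\|_{j,p}^2)^{1/2}\le\|(\|h_i\|_2)_i\|_{j,p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{norm} and \eqref{light}, $\phi_i(t):=\hat N^j_i(\sqrt t)=\max\{t,N^j_i(\sqrt t)\}$. So $\phi_i$ is convex, $\phi_i(0)=0$ and $\phi_i(t)\ge t$. This gives (a) and (b). For $v\in[0,\infty)^n$ put
\[\psi(v)=\|(\sqrt{v_i})_i\|_{j,p}=\sup\Big\{\sum_i\sqrt{u_iv_i}:\ u_i\ge0,\ \sum_i\phi_i(u_i)\le p\Big\}.\]
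We maximize a jointly concave function over a convex set, so $\psi$ is concave. Thus $\psi^2$ is quasi-concave, homogeneous of degree one and positive away from zero, and hence concave. Jensen's inequality gives (c).
\end{proof}

The next lemma refines \cite[Proposition 3.2]{M26}. We smooth with a Gaussian of small variance and treat all schemes through one high moment. This makes the loss polynomial in the order.

\begin{lemma}\label{step}
Assume \eqref{light}. If $A$ has order $m\ge2$ and $p\ge1$, then
\[\big\|M_p^*(\la A,X^m\ra)\big\|_p\le Cm^{3/2}M^*_p(A).\]
\end{lemma}
\begin{proof}
Put $r=m^3p+1$ and $q=2r$. Fix a complete scheme $\pi$ on $[m-1]$. For $x=(x^B)_{B\in\pi}$ define
\[h(x)=\Big\la A,\bigotimes_{B\in\pi}x^B\Big\ra\in\eR^n,\qquad\xi(x)=\frac{|\la h(x),X^m\ra|}{\|h(x)\|_{m,p}},\]
with $0/0=0$. Let $\Theta=(\Theta^B)_{B\in\pi}$ have independent $\mathcal N(0,m^{-2})$ entries, independent of $X^m$. Set $\Xi_\pi=(\Ex^\Theta\xi(\Theta)^q)^{1/q}$. By Theorem \ref{gk} and Lemma \ref{prop}(b), $\|\xi(x)\|_q\le C\sqrt{q/p}$ for each fixed $x$. By Fubini's theorem,
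\begin{equation}\label{Xi}
\|\Xi_\pi\|_q\le Cm^{3/2}.
\end{equation}

Now let $x^B\in T_p(B,s_B)$ for all $B\in\pi$. Then $\sum_B|x^B|^2\le mp$ by Lemma \ref{prop}(a), so Lemma \ref{shift} gives $\Ex^\Theta\xi(x+\Theta)^2\le e^{1/2}\Xi_\pi^2$. Since $h$ is multilinear, $h(x)=\Ex^\Theta h(x+\Theta)$. The Cauchy--Schwarz inequality and Lemma \ref{prop}(c) yield
\begin{equation}\label{cs}
|\la h(x),X^m\ra|\le\Ex^\Theta\big[\xi(x+\Theta)\|h(x+\Theta)\|_{m,p}\big]\le e^{1/4}\,\Xi_\pi\big\|(\|h_i(x+\Theta)\|_2)_i\big\|_{m,p}.
\end{equation}
For $\mathcal R\subset\pi$ let $c_{\mathcal R,i}$ be the Euclidean norm of the slice $\{i_m=i\}$ of $\la A,\bigotimes_{B\in\pi\setminus\mathcal R}x^B\ra$. Expanding $h_i(x+\Theta)$ gives
\[\|h_i(x+\Theta)\|_2\le\sum_{\mathcal R\subset\pi}m^{-|\mathcal R|}c_{\mathcal R,i}.\]
Join the blocks in $\mathcal R$ and the element $m$ into one block with root $m$, and keep the other blocks of $\pi$. This is a complete scheme on $[m]$, so \eqref{dual} shows that $\|(c_{\mathcal R,i})_i\|_{m,p}\le M^*_p(A)$. The last norm in \eqref{cs} is thus at most $(1+1/m)^mM_p^*(A)$. Taking the supremum over $x$ we get
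\[\|\la A,X^m\ra\|_{\pi,p}\le e^{5/4}\,\Xi_\pi M^*_p(A).\]

A complete scheme is determined by the map sending each element to its root, so there are at most $m^m\le e^q$ of them. By \eqref{Xi}, $\|\max_\pi\Xi_\pi\|_p\le\|\max_\pi\Xi_\pi\|_q\le Cm^{3/2}$.
\end{proof}

\begin{corollary}\label{lightreal}
Under \eqref{light}, $\|S_A\|_p\le C^d(d!)^{3/2}M_p^*(A)$ for real $A$ and $p\ge1$.
\end{corollary}
\begin{proof}
For $d=1$ this is Theorem \ref{gk}. For $d\ge2$ apply the inductive hypothesis conditionally on $X^d$, and then use Lemma \ref{step}.
\end{proof}

\section{Construction of extremal arrays}\label{s6}

Here the variables are as in Theorem \ref{opt}, and $v=\Ex(X^1_1)^2\in[1/e,3]$. Fix $d$ and an even integer $p\ge d^{d+1}$. The arrays below depend on an integer $\nu$, and all limits are taken as $\nu\to\infty$.

Suppose that each element $\lambda$ of a finite set $\mathcal L$ of labels is assigned a nonempty set $B_\lambda\subset[d]$. Identify $[n]$ with $\mathcal L\times[\nu]$. Let $e_\lambda$ be the array indexed by $\ii_{B_\lambda}$ that equals $\nu^{-1/2}$ when all its indices are the same element of $\{\lambda\}\times[\nu]$, and vanishes otherwise. Then $|e_\lambda|=1$. The variables $Z_\lambda=\la e_\lambda,X^{B_\lambda}\ra$ are independent normalized sums of i.i.d.\ terms, and each of their moments is bounded uniformly in $\nu$. By the central limit theorem, for every polynomial $f$,
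\begin{equation}\label{clt}
\|f((Z_\lambda)_\lambda)\|_p\to\|f((v^{|B_\lambda|/2}\gamma_\lambda)_\lambda)\|_p,
\end{equation}
where the $\gamma_\lambda$ are independent standard Gaussian variables.

In the first example many partitions share the same blocks, so one Gaussian shift increases all their contributions at once. For blocks of size two the limit is a Gaussian hafnian. The example was prompted by the fast growth of high moments of Gaussian permanents \cite{N}.

\begin{lemma}\label{ex1}
There are real arrays $A_\nu$ and an integer $k$ such that
\[\limsup M^*_p(A_\nu)\le p^{k/2},\qquad\liminf\|S_{A_\nu}\|_p\ge C^{-d}K_d\,p^{k/2}.\]
\end{lemma}
\begin{proof}
Let $\beta=\lceil\ln(ed)\rceil$ and $k=\lfloor d/\beta\rfloor\ge1$. Take all partitions of $[k\beta]$ into $k$ blocks of size $\beta$, and add the elements of $[d]\setminus[k\beta]$ to the block containing $1$. This gives a family $\mathcal F$ of partitions of $[d]$ with
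\[|\mathcal F|=\frac{(k\beta)!}{(\beta!)^kk!}\le d^d\le p.\]
As labels we use the $D=\binom{k\beta}\beta$ sets that occur as blocks. Put
\[A_\nu=\sum_{P\in\mathcal F}\bigotimes_{B\in P}e_B.\]
The summands have disjoint supports, so they are orthonormal.

We first bound $\|A_\nu\|_Q$ for a partition $Q$ of $[d]$. If $P$ does not refine $Q$, then some block $B'\in Q$ splits a block of $P$. View $\bigotimes_{B\in P}e_B$ as a matrix whose rows are indexed by $\ii_{B'}$. It is a Kronecker product of matrices of operator norm at most one, and one of them has norm $\nu^{-1/2}$. So $\|\bigotimes_{B\in P}e_B\|_Q\le\nu^{-1/2}$. The number of $P\in\mathcal F$ that refine $Q$ is zero if $|Q|>k$, at most one if $|Q|=k$, and at most $p$ if $|Q|<k$. By orthonormality,
\begin{equation}\label{Qbound}
\limsup p^{|Q|/2}\|A_\nu\|_Q\le p^{k/2}.
\end{equation}

Next let $\pi$ be a complete scheme with underlying partition $Q$, and let $x^B\in T_p(B,s_B)$. Write $x^B=y^B+z^B$, where $z^B$ consists of the slices of norm greater than one. By \eqref{basic}, $|y^B|\le\sqrt p$, $|z^B|\le p$, and $z^B$ has at most $p$ nonzero slices. Each slice of $A_\nu$ has squared norm at most $|\mathcal F|/\nu$. Hence every term of $\la A_\nu,\bigotimes_B(y^B+z^B)\ra$ that contains some $z^B$ is at most $p^d(p|\mathcal F|/\nu)^{1/2}$. Thus $\|A_\nu\|_{\pi,p}\le p^{|Q|/2}\|A_\nu\|_Q+o(1)$, and the first assertion follows from \eqref{Qbound}.

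By \eqref{clt}, $\|S_{A_\nu}\|_p\to v^{d/2}\|f(\gamma)\|_p$, where $f(\gamma)=\sum_{P\in\mathcal F}\prod_{B\in P}\gamma_B$. Shift each of the $D$ coordinates of $\gamma$ by $a=((p-1)k/D)^{1/2}$. The mean of $f$ becomes $|\mathcal F|a^k$, so Lemma \ref{shift} gives $|\mathcal F|a^k\le e^{k/2}\|f(\gamma)\|_p$. Moreover,
\[D^k\le\frac{(k\beta)^{k\beta}}{(\beta!)^k}\le e^{k\beta}k!\,|\mathcal F|\le e^dk^k|\mathcal F|.\]
Consequently
\[p^{-k}\|f(\gamma)\|_p^2\ge(2e)^{-k}|\mathcal F|^2k^kD^{-k}\ge(2e^2)^{-d}|\mathcal F|.\]
Finally, $|\mathcal F|\ge e^{-d}k^{k\beta-k}$. Here $k\ge d/(4\ln(ed))$ and $k^{d-k\beta+k}\le d^{\beta}d^{d/\beta}\le C^d$. So $|\mathcal F|\ge C^{-d}K_d^2$.
\end{proof}

In the second example every partition has its own blocks.

\begin{lemma}\label{ex2}
There are real arrays $A'_\nu$ such that $\limsup\|S_{A'_\nu}\|_p\le C^d$ and, for $\nu\ge p$, $\|A'_\nu\|_{\pi,p}\ge1$ for every complete scheme $\pi$.
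\end{lemma}
\begin{proof}
As labels take the pairs $(Q,B)$, where $Q$ is a partition of $[d]$ and $B\in Q$. Their number $L$ is at most $d^{d+1}\le p$. Put
\[A'_\nu=\sum_Qp^{-|Q|/2}\bigotimes_{B\in Q}e_{(Q,B)}.\]
If $\nu\ge p$, then $\sqrt p\,e_{(Q,B)}\in T_p(B,s)$ for every $s\in B$. Testing $A'_\nu$ with these arrays, for a fixed $Q$, gives the value one.

Let $R_Q^2=\sum_{B\in Q}\gamma_{(Q,B)}^2$ and $R^2=\sum_QR_Q^2$. We have $\sum_{|Q|=j}R_Q^j\le R^j$ for all $j\ge1$; for $j=1$ the sum has a single term. By the AM--GM inequality,
\[\Big|\sum_Qp^{-|Q|/2}\prod_{B\in Q}\gamma_{(Q,B)}\Big|\le\sum_{j=1}^d\Big(\frac{R^2}{pj}\Big)^{j/2}.\]
Since $\Ex R^{pj}=L(L+2)\cdots(L+pj-2)\le(2pj)^{pj/2}$, the $L_p$ norm of the right side is at most $d\,2^{d/2}$. We conclude by \eqref{clt}.
\end{proof}

\section{Proofs of the main results}\label{s7}

The lower bounds in Theorems \ref{main} and \ref{gauss} were proved in Proposition \ref{lower}. By Lemma \ref{red} we may assume in both upper bounds that $A$ is real.

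\begin{proof}[Proof of Theorem \ref{main}]
Under \eqref{light} we use Corollary \ref{lightreal}. For the general case we follow the product reduction of \cite[Sections 4 and 5]{M26} and keep track of the constants.

Let $Y^{j,0}_i,Y^{j,1}_i$ be independent symmetric variables with tail exponent $N^j_i(t^2)$. They have LCT and satisfy \eqref{norm} and \eqref{light}. Also
\[\Pro(|Y^{j,0}_iY^{j,1}_i|\ge t)\ge e^{-2N^j_i(t)}\ge\Pro(|X^j_i|\ge2t).\]
So, by the contraction principle, replacing every $X^j_i$ by $2Y^{j,0}_iY^{j,1}_i$ does not decrease $\|S_A\|_p$. The new chaos has order $2d$, with families indexed by $[d]\times\{0,1\}$. Its array is $2^d\tilde A$, where $\tilde A$ equals $a_\ii$ when the two copies of each index agree, and vanishes otherwise. By Corollary \ref{lightreal},
\begin{equation}\label{lift}
\|S_A\|_p\le C^d((2d)!)^{3/2}\,\tilde M,
\end{equation}
where $\tilde M$ is $M^*_p(\tilde A)$ computed for the variables $Y$.

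Fix a complete scheme on $[d]\times\{0,1\}$ and admissible arrays $x^B$. Let $j_B\in[d]$ be the first coordinate of the root of $B$, and put $u^B_i=r_i(x^B)\ind_{\{r_i(x^B)>1\}}$. Write
\[x^B=v^{B,0}+u^Bv^{B,1}.\]
Here $v^{B,0}$ consists of the slices of norm at most one, $v^{B,1}$ consists of the other slices normalized to have norm one, and $u^B$ acts on the root index. Then $\sum_iN^{j_B}_i((u^B_i)^2)\le p$. Both $v^{B,0}$ and $v^{B,1}$ have slices of norm at most one and squared norm at most $p$, so they are admissible for Rademacher variables.

Expand $\la\tilde A,\bigotimes_Bx^B\ra$ into at most $4^d$ terms and fix one of them. Let $I$ be the set of the indices $j_B$ of those blocks that contribute $u^Bv^{B,1}$. For $j\in I$ let $w^j$ be the coordinatewise product of the one or two corresponding vectors $u^B$. Each entry of $w^j$ is zero or greater than one. For convex nondecreasing $N$ and $u,u'>1$ we have
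\[N(u)\le N(u^2),\qquad N(uu')\le\tfrac12N(u^2)+\tfrac12N(u'^2).\]
Hence $\sum_i\hat N^j_i(w^j_i)\le p$.

Our term is the contraction of the lift of $A^w=(a_\ii\prod_{j\in I}w^j_{i_j})_\ii$ with arrays admissible for Rademacher variables. Products of independent signs are independent signs. So Proposition \ref{lower}, in order $2d$, bounds the term by $C^d\|\la A^w,\eps^{[d]}\ra\|_p$, where the $\eps^j_i$ are Rademacher variables. Condition on $\eps^j$ for $j\in I$. The vectors $(w^j_i\eps^j_i)_i$ belong to $T_p(\{j\},j)$. To the remaining Rademacher chaos, if $I\ne[d]$, apply Corollary \ref{lightreal}. Arrays admissible for Rademacher variables are admissible for the variables $X$, so
\[\|\la A^w,\eps^{[d]}\ra\|_p\le C^d(d!)^{3/2}M^*_p(A).\]
Thus $\tilde M\le C^d(d!)^{3/2}M^*_p(A)$. The theorem follows from \eqref{lift} and $(2d)!\le4^d(d!)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
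Replace $p$ by an even integer in $[p,2p]$. This does not decrease $\|S_A\|_p$, and it increases the right sides by at most $2^{d/2}$. Now \eqref{gmax} follows from Proposition \ref{greal}. Inequality \eqref{gsum} follows from Lemma \ref{ibp} and the bound $\theta_B\le C^{|B|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
For large $\nu$ take $A=\frac12p^{-k/2}A_\nu$ from Lemma \ref{ex1} and $A'=A'_\nu$ from Lemma \ref{ex2}, padded with zeros to a common size. For standard Gaussian variables use \eqref{Qbound} and the unit vectors $e_{(Q,B)}$.
\end{proof}

\appendix
\section{Appendix}

\begin{theorem}[{\cite{GK}; in this form \cite[Theorem A.1]{M22}}]\label{gk}
For independent symmetric LCT variables satisfying \eqref{norm}, $b\in\eR^n$ and $p\ge1$,
\[C^{-1}\|b\|_{j,p}\le\Big\|\sum_ib_iX^j_i\Big\|_p\le C\|b\|_{j,p}.\]
\end{theorem}

\begin{lemma}\label{shift}
Let $\Theta$ have independent $\mathcal N(0,\sigma^2)$ coordinates. For every vector $x$, Borel function $\varphi$ and $r>1$,
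\[\Ex|\varphi(x+\Theta)|\le\exp\Big(\frac{|x|^2}{2\sigma^2(r-1)}\Big)\|\varphi(\Theta)\|_r .\]
\end{lemma}
\begin{proof}
The exponential factor is the $L_{r/(r-1)}$ norm of the density of the law of $x+\Theta$ with respect to that of $\Theta$. Apply H\"older's inequality.
\end{proof}

\begin{theorem}[{Zhao \cite[Corollary 2.2 and Section 3.4]{Z}}]\label{zhao}
For independent symmetric LCT variables, any Banach space $F$ and $p\ge1$,
\[\|S_A\|_p\le C^d\max_{I\subset[d]}\ \sup_{z\in\mathcal C_I}\|\la z,X^I\ra\|_p,\]
where $\mathcal C_I$ is defined by \eqref{CI}.
\end{theorem}

For completeness we give Zhao's argument, with a coupling adapted to LCT variables.

\begin{proof}
We write $\prec$ for the convex order. The following construction is made independently for each variable $X=X^j_i$. Let $\rho(u)=\sup\{t\ge0:\Pro(|X|\ge t)\ge u\}$ for $0<u<1$. Log-concavity of the tail gives $\rho(u^2)\le2\rho(u)$. Put $\chi(\eta,u)=\eta\rho(u)$, and realize $X$ as $\chi(V)$, where $V=(\eps,U)$ consists of a random sign and an independent uniform variable.

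Take an independent copy $(\eps',U')$ of $V$ and an independent event $H$ of probability $1/2$. Let $Z=V$ on $H$ and $Z=(\eps',U'^2)$ off $H$. If $u$ is the second coordinate of $Z$, then $\Pro(H\mid Z)=2\sqrt u/(1+2\sqrt u)$. Define
\[w=2\chi(Z)(\ind_H-2\sqrt u\,\ind_{H^c}),\qquad y=2\chi(Z)(1+2\sqrt u)\ind_{H^c}.\]
Then $w+y=2\chi(Z)$ and $\Ex[2\chi(Z)\mid V]=X$.

The variable $y$ is symmetric and independent of $V$, and $|y|\le12\rho(U')$. Hence $y\prec12X$. Given $Z$, the variable $w$ is centered and $|w|\le4\rho(\sqrt u)\ind_H+8\Ex|X|$. Using an extra coin, split $H$ into two events of conditional probability at most $\sqrt u\le\Pro(|X|\ge\rho(\sqrt u))$. This bounds $|w|$ by $8\Ex|X|$ plus two terms stochastically dominated by $4|X|$. Symmetrization, contraction and Jensen's inequality give $w\prec CX$ conditionally on $Z$.

We may assume that $F$ is finite dimensional. Choose a function $h\ge0$ of all the $V$'s with $\|h\|_{p'}=1$ and $\Ex h\|S_A\|=\|S_A\|_p$, where $1/p+1/p'=1$. Let $\tilde S$ be the chaos with each $X$ replaced by $2\chi(Z)$. Let $t$ be a norming functional of $\tilde S$, chosen as a measurable function of the $Z$'s. The conditional mean of $\tilde S$ given the $V$'s is $S_A$, so
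\[\|S_A\|_p\le\Ex\,h\,t(\tilde S)=\sum_{I\subset[d]}\Ex\,h\,t\big(\la A,w^I\otimes y^{[d]\setminus I}\ra\big).\]

Fix $I$. Let $\mathcal G$ be generated by the $Z^j_i$ with $j\in I$ and the $V^j_i$ with $j\notin I$. Given $\mathcal G$, the pair $(h,w^I)$ depends only on the families in $I$, and $(t,y^{[d]\setminus I})$ depends only on the other families. So the two pairs are conditionally independent. Define a $\mathcal G$-measurable array $z$ by
\[\la z,b\ra=\Ex\big[t(\la A,b\otimes y^{[d]\setminus I}\ra)\mid\mathcal G\big]\qquad\text{for all }b.\]
Since $y\prec12X$, we have $12^{-d}z\in\mathcal C_I$. The term indexed by $I$ equals $\Ex h\la z,w^I\ra$. Given $\mathcal G$, the $w^j_i$ with $j\in I$ are independent and $w^j_i\prec CX^j_i$. By H\"older's inequality this term is at most $C^d\sup_{z'\in\mathcal C_I}\|\la z',X^I\ra\|_p$. Summing over the $2^d$ sets $I$ finishes the proof.
\end{proof}

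\section{Glossary}
\begin{itemize}
\item $K_d$ -- the constant $(d/\ln(ed))^{d/2}$,
\item $\la A,u\ra$ -- contraction of $A$ over the indices of $u$,
\item $r_i(x)$, $T_p(B,s)$ -- slice norms along the root $s$, and the admissible set of a rooted block,
\item $\|A\|_{\pi,p}$, $\|A\|_P$ -- partition norms in the LCT and Gaussian cases,
\item $M_p$, $M^*_p$, $G_p$ -- the largest norm over all schemes, over complete schemes, and in the Gaussian case (with weights $p^{|P|/2}$),
\item $S_Q$ -- the Gaussian chaos in which each block of $Q$ is treated as one index.
\end{itemize}

\end{document}
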